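\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coh}{coh}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\cl}{\mathcal L}
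\newcommand{\co}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\ct}{\mathcal T}
\newcommand{\cu}{\mathcal U}
\newcommand{\cv}{\mathcal V}
\newcommand{\cx}{\mathcal X}
\newcommand{\hR}{\widehat{\mathcal R}}
\newcommand{\sh}{\mathsf h}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Recovering derived categories from root categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every triangle equivalence between the root categories of two Ext-finite hereditary abelian categories lifts to a derived equivalence. This settles a conjecture of Chen, Lu and Ruan. We then prove the geometric analogue of the conjecture in every dimension: smooth projective varieties over a perfect field are derived equivalent if and only if their $2$-periodic derived categories are triangle equivalent. Moreover, the $2$-periodic derived category of such a variety has a unique $\Z$-graded form if and only if the variety has no nontrivial $\Gm$-action. Finally, over an algebraically closed field, we determine all dg algebras which have the same root category as a given finite-dimensional algebra of global dimension at most three.
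\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Backgrounds}

The root category of a hereditary abelian category $\ca$ is the orbit category $\cR(\ca)=\cd^b(\ca)/[2]$. It goes back to Happel \cite{Ha87}. Peng and Xiao showed that it is triangulated and built Kac--Moody algebras from it \cite{PX97,PX00}, and Bridgeland obtained quantum groups from $2$-periodic complexes \cite{Br13}. Outside the hereditary case the orbit category has to be replaced by its triangulated hull \cite{Ke05,Fu12}. For a smooth projective variety $X$ one gets the $\Z/2$-graded derived category $\cR(X)$, which is the category of matrix factorizations of the zero function on $X$.

Chen, Lu and Ruan \cite{CLR23} attached a derived Hall algebra to $\cR(\ca)$ when the Euler form of $\ca$ is skew symmetric, and identified it with the Drinfeld double of the Hall algebra of $\ca$. Their structure constants involve $\ca$ as well as $\cR(\ca)$, so one wants to know how much of $\ca$ the root category remembers. At the end of \cite[\S4]{CLR23} they conjectured that two hereditary categories with triangle equivalent root categories are derived equivalent, and conversely. Earlier, Fu \cite{Fu12} had asked for a description of all finite-dimensional algebras with a given root category.

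These questions ask whether a $\Z$-grading can be recovered from its reduction modulo $2$. In general it cannot. If the two arrows of the Kronecker quiver are placed in degrees $0$ and $2$, the resulting dg algebra has the root category of $\mathbb P^1$, but not its derived category. A further difficulty is that a triangle equivalence is not assumed to come from a dg functor. The usual constructions of Fourier--Mukai kernels rest on the vanishing of negative extension groups, and no nonzero object of a periodic category has this property.

\subsection{Main results}

All categories and functors are linear over a field $k$. We first prove the conjecture, in a stronger form and over any field.

\begin{mainthm}[Theorem \ref{thm:hered}]\label{thmA}
Let $\ca$ and $\cb$ be Ext-finite hereditary abelian categories. Every triangle equivalence $\cR(\ca)\to\cR(\cb)$ lifts to a triangle equivalence $\cd^b(\ca)\to\cd^b(\cb)$. The root categories are triangle equivalent if and only if $\ca$ and $\cb$ are derived equivalent.
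\end{mainthm}

This covers smooth projective curves. Our main result is that the last assertion holds in every dimension.

\begin{mainthm}[Theorem \ref{thm:var}]\label{thmB}
Let $X$ and $Y$ be smooth projective varieties over a perfect field. Then $\cR(X)$ and $\cR(Y)$ are triangle equivalent if and only if $\cd^b(X)$ and $\cd^b(Y)$ are.
\end{mainthm}

So the triangulated category $\cR(X)$ determines every derived invariant of $X$, such as its dimension and its $\Z$-graded Hochschild homology and cohomology. If $k$ is algebraically closed and $\omega_X$ or $\omega_X^{-1}$ is ample, it determines $X$ itself, by \cite{BO01}.

One may also allow the second category to be noncommutative. It turns out that examples like the graded Kronecker quiver exist exactly when $\Gm$ acts.

\begin{mainthm}[Theorem \ref{thm:unique}]\label{thmC}
For a smooth projective variety $X$ over a perfect field, the following are equivalent.
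\begin{enumerate}
\item Every dg algebra $B$ with $\cR(B)\simeq\cR(X)$ satisfies $\per B\simeq\cd^b(X)$.
\item Every action of $\Gm$ on $X$ is trivial.
\end{enumerate}
\end{mainthm}

Condition (2) holds if $X$ is not uniruled, and also if $\omega_X$ is numerically trivial. Thus for a Calabi--Yau variety $X$, a $\Z/2$-graded equivalence with a $\Z$-graded category, as one meets in mirror symmetry, implies that a $\Z$-graded equivalence exists.

The same method answers Fu's question in small global dimension.

\begin{mainthm}[Theorem \ref{thm:alg}]\label{thmD}
Let $k$ be algebraically closed, $A$ a finite-dimensional algebra of global dimension at most $3$, and $B$ a dg algebra. Then $\cR(B)\simeq\cR(A)$ if and only if $B$ is derived Morita equivalent to $A$ equipped with some grading in even degrees and with zero differential.
\end{mainthm}

For Theorem \ref{thmA}, the difference of the two gradings is a bounded cocycle. We show that the components of the covering which it defines have diameter at most $2$, and this forces the cocycle to be a coboundary.

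For Theorems \ref{thmB} and \ref{thmC}, the $\Z$-grading of $B$ gives a comonad on its periodic derived category. Using only the triangulated structure, we extract from this comonad an algebraic action of $\Gm$ on $X$. Serre duality shows that the action is trivial if $B$ comes from a variety. When it is trivial, the structure sheaves of affine open subsets of $X$ descend to $\Z$-graded $B$-modules. These modules have no self-extensions of nonzero degree, and they glue to the kernel of a derived equivalence.

\subsection{Comparison with previous works}

Fu \cite{Fu12} proved, among other things, that an algebra of finite global dimension with the root category of a Dynkin quiver is derived equivalent to that quiver. Saito \cite{Sa20} recognizes periodic derived categories by means of periodic tilting objects; his theorem produces equivalences of periodic categories and does not lift them. Gorsky and Haiden \cite{GH24} define Hall algebras of odd Calabi--Yau categories intrinsically, so that for $1$-Calabi--Yau $\ca$ the Drinfeld double depends only on $\cR(\ca)$. Theorem \ref{thmA} says that every derived invariant depends only on $\cR(\ca)$. An example is the double Hall algebra of a length category; see \cite{Cr10} and the corrected proof in \cite{BP26}. Theorem \ref{thmD} is parallel to the results of Amiot and Oppermann \cite{AO14} on cluster equivalence. We know of no earlier result like Theorems \ref{thmB} and \ref{thmC}.

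Several of our tools have precedents. Gradability of modules is studied in \cite{GG82}, and the fact that rigid objects can be graded appears in \cite{KMV11}. Sheaves are attached to cohomological functors in \cite{BV03,Ri17}. The use of the Serre functor in \S\ref{sub:trivial} follows Kawamata \cite{Ka02}. The directed category in \S\ref{sub:glue} is that of Lowen and Van den Bergh \cite{LV05}, and Lemma \ref{lem:base} is an instance of Balmer's separable base change \cite{Ba11}.

\subsection{Future works}

Theorem \ref{thmB} produces a derived equivalence, but we do not claim that it lifts the given one. It remains to describe the group of autoequivalences of $\cR(X)$ when $\dim X\ge2$. We also leave open whether the bound in Theorem \ref{thmD} is needed, and what happens for period one.

\subsection{Organization}

Section \ref{sec:prel} fixes notation and contains a descent lemma. Section \ref{sec:hered} treats hereditary categories and uses only \S\ref{sub:hered}. The $\Gm$-action is constructed in Section \ref{sec:action} and applied to varieties in Section \ref{sec:var}. Section \ref{sec:alg} deals with finite-dimensional algebras. Three auxiliary lemmas are proved in the appendix.

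\section{Preliminaries}\label{sec:prel}

A triangle always means a distinguished triangle, and $\simeq$ between triangulated categories means a triangle equivalence. In a $2$-periodic category we put $\Hom^*(M,N)=\Hom(M,N)\oplus\Hom(M,N[1])$, and call the first summand even. Varieties are geometrically integral. We write $\Lambda=k[t,t^{-1}]$ and $\Gm=\operatorname{Spec}\Lambda$.

\subsection{Root categories of hereditary categories}\label{sub:hered}

Let $\ca$ be an essentially small hereditary abelian category which is Ext-finite, that is, its spaces $\Hom$ and $\Ext^1$ are finite-dimensional. These are the standing assumptions of \cite[\S2]{CLR23}, except that $k$ is arbitrary. The category $\cR(\ca)$ has the objects of $\cd^b(\ca)$, and
\begin{equation}\label{eq:orbit}
\Hom(\pi X,\pi Y)=\bigoplus_{j\in\Z}\Hom(X,Y[2j]),
\end{equation}
where $\pi:\cd^b(\ca)\to\cR(\ca)$ is the projection. Its triangulated structure comes from the dg orbit category, and $\pi$ is a triangle functor \cite{PX97,Ke05}.

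The category $\cd^b(\ca)$ is Krull--Schmidt. Each indecomposable $X$ lies in $\ca[i]$ for a unique $i=\deg X$, and for indecomposables $X,Y$ we have
\begin{equation}\label{eq:deg}
\Hom(X,Y)\ne0\ \Longrightarrow\ \deg Y-\deg X\in\{0,1\}.
\end{equation}
So for indecomposables at most one summand of \eqref{eq:orbit} is nonzero. It follows that $\cR(\ca)$ is Krull--Schmidt, and that $\pi X\cong\pi Y$ if and only if $Y\cong X[2j]$ for some $j$.

\begin{lemma}[cf.\ \cite{CR18}]\label{lem:comp}
Let $Y\xrightarrow{f}Z\xrightarrow{g}\bigoplus_iE_i\xrightarrow{h}Y[1]$ be a triangle in $\cd^b(\ca)$ with $Y,Z,E_i$ indecomposable and $f\neq0$. Then all components of $g$ and $h$ are nonzero.
\end{lemma}

\begin{proof}
If $Z\to E_i$ is zero, then the projection onto $E_i$ factors through $h$. So $E_i\to Y[1]$ is a split monomorphism, hence an isomorphism, and $f=0$. The other case is dual.
\end{proof}

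\subsection{Root categories of dg algebras}

Let $B$ be a dg algebra, $\cd(B)$ its derived category and $\per B$ the subcategory of compact objects. Let $\hR(B)$ be the derived category of $\Z/2$-graded dg $B$-modules. Reduction of degrees modulo $2$ is a functor $\pi:\cd(B)\to\hR(B)$. The \emph{root category} $\cR(B)$ is the thick subcategory generated by $\pi B$. It consists of the compact objects of $\hR(B)$. A derived Morita equivalence, being given by a bimodule, induces an equivalence of the categories $\hR$ which commutes with $\pi$.

The functor $\pi$ has the right adjoint
\[
\iota N=\bigoplus_{i\in\Z}N^{\bar i}v^i,\qquad d(xv^i)=d(x)v^{i+1},\qquad (xv^i)b=(xb)v^{i+|b|},
\]
where $v^i$ marks the degree and $\bar i$ is the parity of $i$. Both functors preserve quasi-isomorphisms and coproducts. We have $\iota\pi G=\bigoplus_jG[2j]$, and the unit is the inclusion of the summand $j=0$. Thus
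\begin{equation}\label{eq:adj}
\Hom(\pi G,\pi G')=\Hom\Big(G,\bigoplus_{j\in\Z}G'[2j]\Big),
\end{equation}
and $\Hom(G,G')$ is a natural direct summand of this space. In particular, $\pi$ is faithful, and $G$ is compact if and only if $\pi G$ is.

Consider the comonad $C=\pi\iota$ on $\hR(B)$. Multiplication by $v^2$ is a natural automorphism $t$ of $C$. Write the elements of $CCN$ as sums of terms $xv^iw^j$ with $i\equiv j \pmod 2$. Then $t_1=C(t_N)$ and $t_2=t_{CN}$ are the multiplications by $v^2$ and $w^2$. The counit and the comultiplication are $\epsilon(xv^i)=x$ and $\Delta(xv^i)=xv^iw^i$. These formulas give
\begin{equation}\label{eq:Delta}
\epsilon t=\epsilon,\qquad \Delta t=t_1t_2\Delta,\qquad (t_2^l\Delta)_{l}:\bigoplus_{l\in\Z}CN\xrightarrow{\ \sim\ }CCN.
\end{equation}

For $a\in k^\times$ put $\sigma_aN=CN/(t-a)CN$. There is a natural triangle
\begin{equation}\label{eq:sigma}
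CN\xrightarrow{\ t-a\ }CN\longrightarrow\sigma_aN\longrightarrow CN[1].
\end{equation}
The maps $\epsilon$ and $\Delta$ induce isomorphisms $\sigma_1\cong\mathrm{id}$ and $\sigma_{ab}\cong\sigma_a\sigma_b$. So $\sigma_a$ is a triangle autoequivalence of $\hR(B)$, and therefore of $\cR(B)$. For $G\in\cd(B)$, the map $x\mapsto xv^{|x|}$ induces isomorphisms
\begin{equation}\label{eq:graded}
\pi G\otimes_k\Lambda\cong C\pi G,\qquad \pi G\cong\sigma_a\pi G.
\end{equation}
If $\cR(B)$ is Hom-finite, then
\begin{equation}\label{eq:fg}
\Hom(M,CN)\text{ is a finitely generated $\Lambda$-module for all }M,N\in\cR(B).
\end{equation}
Indeed, this holds for the shifts of $\pi B$ by \eqref{eq:graded}, and it passes to cones and summands.

\subsection{Root categories of varieties}\label{sub:var}

Let $X$ be a smooth projective variety of dimension $n$ with a very ample line bundle $\co(1)$. Let $\hR(X)$ be the derived category of $\Z/2$-graded complexes of quasi-coherent sheaves, and let $\cR(X)$ be the thick subcategory generated by $\pi\cd^b(X)$. It is Hom-finite. For a curve it equals $\cR(\coh X)$. We omit $\pi$ in front of sheaves on $X$.

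The object $G_X=\bigoplus_{i=0}^n\co(i)$ generates $\cd^b(X)$ as a thick subcategory \cite[Theorem 4]{Or09}. If $G$ is any such generator and $B=\REnd(G)$, then $\RHom(G,-)$ gives equivalences $\cd^b(X)\simeq\per B$ and $\hR(X)\simeq\hR(B)$ which commute with $\pi$; see \cite{Ke94,BV03}. We shall also use that the bounded derived category of an abelian category has a unique dg enhancement \cite[Theorem A]{CNS22}; for varieties this goes back to \cite{LO10}. Hence any dg algebra $B$ with $\per B\simeq\cd^b(X)$ is derived Morita equivalent to $\REnd(G_X)$.

An object $M\in\cR(X)$ has coherent cohomology sheaves $\ch^0M$ and $\ch^1M$. We denote their sum by $\ch^*M$ and its support by $\Supp M$. We need the following standard facts.
\begin{enumerate}
\item[(R1)] The map $\Hom^*(M,N)\to\Hom_X(\ch^*M,\ch^*N)$ is bijective if $\Ext^p_X(\ch^*M,\ch^*N)=0$ for all $p>0$. This applies if $M=\co(-j)$ with $j\gg0$, if $\ch^*M$ is locally free and $\Supp N$ is finite, and if the supports are disjoint.
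\item[(R2)] A closed point $x$ lies in $\Supp M$ if and only if $\Hom^*(M,\co_x)\ne0$. If this space is even and one-dimensional, then $(\ch^*M)_x$ is even and free of rank one.
\item[(R3)] The functor $-\otimes\omega_X[n]$ is a Serre functor of $\cR(X)$.
\end{enumerate}
Here $\co_x$ is the skyscraper sheaf. Fact (R1) comes from the spectral sequence $\Ext^p_X(\ch^*M,\ch^*N)\Rightarrow\Hom^*(M,N)$, which converges since sheaves on $X$ have finite injective dimension. For (R2), represent $M_x$ by a $\Z/2$-graded complex of finite free modules over the regular local ring at $x$, with differential vanishing modulo the maximal ideal. Then $\Hom^*(M,\co_x)$ is dual to the reduction of this complex. For (R3), the trace pairing is perfect on objects of $\pi\cd^b(X)$, hence on $\cR(X)$.

\subsection{A descent lemma}

By a \emph{coaction} on $N\in\hR(B)$ we mean a morphism $\rho:N\to CN$ in $\hR(B)$ such that
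\[
\epsilon\rho=1,\qquad\Delta\rho=C(\rho)\rho,\qquad (t^l\rho)_l:\bigoplus_{l\in\Z}N\to CN\ \text{ is invertible}.
\]
No higher coherence is required.

\begin{lemma}\label{lem:descent}
To each $N$ with a coaction $\rho$ one can attach an object $\wt N\in\cd(B)$ and an isomorphism $\pi\wt N\cong N$, in such a way that every $f:N\to N'$ with $C(f)\rho=\rho'f$ is the image under $\pi$ of a morphism $\wt N\to\wt N'$.
\end{lemma}

\begin{proof}
Define $p:CN\to N$ by $pt^l\rho=\delta_{l,0}$, and let $e:\iota N\to\iota N$ be its adjoint. Then $\pi(e)=C(p)\Delta$. By \eqref{eq:Delta} and the naturality of $t$,
\[
\pi(e)t^l\rho=C(p)t_1^lt_2^lC(\rho)\rho=t^lC(pt^l\rho)\rho=\delta_{l,0}\,\rho.
\]
So $\pi(e)=\rho p$, which is idempotent. Since $\pi$ is faithful, $e$ is idempotent. It splits because $\cd(B)$ has coproducts \cite{BN93}. Let $\wt N$ be its image. Then $\pi$ takes the maps $\wt N\to\iota N\to\wt N$ to $N\xrightarrow{\rho}CN\xrightarrow{p}N$, up to a unique isomorphism $\pi\wt N\cong N$. Given $f$, the composite $\wt N\to\iota N\xrightarrow{\iota f}\iota N'\to\wt N'$ is sent by $\pi$ to $p'C(f)\rho=p'\rho'f=f$.
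\end{proof}

\section{Equivalences for hereditary categories}\label{sec:hered}

In this section $\ca$ and $\cb$ are as in \S\ref{sub:hered}, $F:\cR(\ca)\to\cR(\cb)$ is a triangle equivalence, and $\ct=\cd^b(\ca)$.

\subsection{The degree cocycle}

For an indecomposable $X\in\ct$, let $X^\flat\in\cd^b(\cb)$ be the indecomposable object, unique up to isomorphism, such that
\[
\pi X^\flat\cong F\pi X,\qquad \deg X^\flat-\deg X\in\{0,1\}.
\]
Then $(X[1])^\flat\cong X^\flat[1]$. If $X,Y$ are indecomposable and $\Hom(X,Y)\neq0$, there is a unique integer $c(X,Y)$ such that
\[
\Hom\big(X^\flat,Y^\flat[2c(X,Y)]\big)\ne0 .
\]

\begin{lemma}\label{lem:c}
The function $c$ has the following properties.
\begin{enumerate}
\item $c(X[1],Y[1])=c(X,Y)$ and $|c(X,Y)|\le1$.
\item If some composite $X\to Y\to Z$ is nonzero, then $c(X,Z)=c(X,Y)+c(Y,Z)$.
\item If $E$ is an indecomposable summand of the cone of a nonzero morphism $f:Y\to Z$, then $c(Y,Z)+c(Z,E)+c(E,Y[1])=0$.
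\end{enumerate}
\end{lemma}

\begin{proof}
The equality in (1) is clear. By \eqref{eq:deg}, both $\deg Y-\deg X$ and $\deg Y^\flat+2c(X,Y)-\deg X^\flat$ lie in $\{0,1\}$. Hence $|2c(X,Y)|\le2$. Part (2) holds because composition respects the grading \eqref{eq:orbit} of $\cR(\cb)$.

For (3), put $j=c(Y,Z)$. Then $F\pi(f)$ is isomorphic to $\pi(f^\flat)$ for a nonzero morphism $f^\flat:Y^\flat\to Z^\flat[2j]$. Comparing cones, we see that $E^\flat[2l]$ is a summand of the cone of $f^\flat$ for some $l$. Lemma \ref{lem:comp}, applied to $f$ and $f^\flat$, gives $c(Z,E)=l-j$ and $c(E,Y[1])=-l$.
\end{proof}

\subsection{The covering}

We define an additive category $\wt\ct$. Its indecomposable objects are the pairs $(X,m)$ with $X\in\ct$ indecomposable and $m\in\Z$. We call $m$ the \emph{level}. A general object is a formal finite sum of such pairs. We put
\[
\Hom_{\wt\ct}\big((X,m),(Y,m')\big)=
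\begin{cases}
\Hom_\ct(X,Y)&\text{if this is nonzero and }m'-m=c(X,Y),\\
0&\text{otherwise.}
\end{cases}
\]
By Lemma \ref{lem:c}, composition in $\ct$ makes $\wt\ct$ a category, with a shift $(X,m)[1]=(X[1],m)$. Let $M\mapsto M\langle j\rangle$ raise all levels by $j$. Using the same letter for an object of $\wt\ct$ and its underlying object of $\ct$, we have
\begin{equation}\label{eq:cover}
\Hom_\ct(M,N)=\bigoplus_{j\in\Z}\Hom_{\wt\ct}(M,N\langle j\rangle).
\end{equation}

A \emph{triangle} of $\wt\ct$ is a sequence $L\to M\to N\to L[1]$ in $\wt\ct$ which is a triangle in $\ct$. We do not need $\wt\ct$ to be triangulated, and use only the following three properties.
\begin{enumerate}
\item[(C1)] The functors $\Hom_{\wt\ct}(P,-)$ and $\Hom_{\wt\ct}(-,P)$ send triangles to long exact sequences.
\item[(C2)] If $M,N$ are indecomposable and $\Hom_{\wt\ct}(M,N)\ne0$, then $\Hom_{\wt\ct}(M,N)=\Hom_\ct(M,N)$.
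\item[(C3)] Every nonzero morphism between indecomposables of $\wt\ct$ is part of a triangle of $\wt\ct$.
\end{enumerate}
Property (C1) follows from \eqref{eq:cover}, and (C2) from the definition. For (C3), let the target be $(Z,m)$, give each summand $E$ of the cone the level $m+c(Z,E)$, and apply Lemma \ref{lem:c}(3).

We call a full additive subcategory of $\wt\ct$ \emph{thick} if it is closed under shifts and summands and contains the third term of any triangle of which it contains two terms.

\begin{proposition}\label{prop:cross}
Let $\cu$ and $\cv$ be thick subcategories of $\wt\ct$ such that every indecomposable lies in $\cu$ or in $\cv$. Then there is no nonzero morphism, in either direction, between an indecomposable of $\cu\setminus\cv$ and an indecomposable of $\cv\setminus\cu$.
\end{proposition}

\begin{proof}
Call a pair of indecomposables $(Y,Z)$ \emph{crossing} if one of them lies in $\cu\setminus\cv$, the other lies in $\cv\setminus\cu$, and $\Hom_{\wt\ct}(Y,Z)\ne0$.

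\smallskip
Step 1. \emph{For a crossing pair $(Y,Z)$ there is a triangle $Y\to M\to Z\xrightarrow{e}Y[1]$ in $\wt\ct$ with $e\ne0$ and a summand $Y'\oplus Z'\oplus W$ of $M$, such that $W\neq0$ and both $(Y',Z)$ and $(Y,Z')$ are crossing.}

By symmetry we may assume $Y\in\cu$ and $Z\in\cv$. Take $f:Y\to Z$ nonzero. By (C3) there is a triangle
\[
Y\xrightarrow{\ f\ }Z\xrightarrow{\binom{g_1}{g_2}}E_1\oplus E_2\xrightarrow{(h_1,h_2)}Y[1]
\]
in $\wt\ct$ with $E_1\in\cu$ and $E_2\in\cv$. Since $Y\notin\cv$ and $Z\notin\cu$, both $E_1$ and $E_2$ are nonzero. So $h_1\ne0$ and $h_2\neq0$ by Lemma \ref{lem:comp}.

Put $e=h_1g_1$. If $e=0$, then $(h_1,0)=\alpha(h_1,h_2)$ for some $\alpha$ in the local ring $\End(Y[1])$. One of $\alpha$ and $1-\alpha$ is invertible, so $h_2=0$ or $h_1=0$, which is false. Hence $e\neq0$, and (C3) gives a triangle $Y\to M\to Z\xrightarrow{e}Y[1]$ in $\wt\ct$. By Lemma \ref{lem:comp}, each indecomposable summand $M_i$ of $M$ satisfies
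\begin{equation}\label{eq:Mi}
\Hom_{\wt\ct}(Y,M_i)\ne0,\qquad\Hom_{\wt\ct}(M_i,Z)\ne0.
\end{equation}

We now work in $\ct$. The octahedral axiom for $Z\to E_1\oplus E_2\to E_2$ gives, up to signs, triangles
\begin{equation}\label{eq:W}
Y\xrightarrow{\ a\ }W\xrightarrow{g_1b}E_1\xrightarrow{h_1}Y[1],\qquad
W\xrightarrow{\ b\ }Z\xrightarrow{g_2}E_2\xrightarrow{a[1]h_2}W[1]
\end{equation}
with $ba=f$. In particular $W\ne0$. Choose a triangle $W'\to Z\xrightarrow{g_1}E_1\xrightarrow{d}W'[1]$. The octahedral axiom for $e=h_1g_1$ gives a triangle $W'\to M\to W\to W'[1]$ whose last map is $\pm dg_1b=0$. So $W$ is isomorphic to a sum of some of the $M_i$, and we regard it as a summand of $M$ in $\wt\ct$.

By \eqref{eq:Mi} and (C2), the maps $a$ and $b$ belong to $\wt\ct$. Hence both triangles \eqref{eq:W} belong to $\wt\ct$, and so $W\in\cu\cap\cv$. On the other hand $M$ lies neither in $\cu$ nor in $\cv$. So it has indecomposable summands $Y'\in\cu\setminus\cv$ and $Z'\in\cv\setminus\cu$, and neither of them occurs in $W$. The pairs $(Y',Z)$ and $(Y,Z')$ are crossing by \eqref{eq:Mi}.

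\smallskip
Step 2. Suppose that a crossing pair $(Y,Z)$ exists. After a shift we have $Y\in\ca$, and then $Z\in\ca$ or $Z\in\ca[1]$. In the second case $(Z[-1],Y)$ is crossing, because $e\neq0$. So there is a crossing pair $(Y_0,Z_0)$ with underlying objects in $\ca$.

For $N\in\ca$ put $\ell(N)=\dim\Hom_\ca(N,Y_0\oplus Z_0)$. This function is additive on direct sums and subadditive on short exact sequences. Let $\cf$ be the class of objects of $\ca$ all of whose nonzero subobjects $N'$ satisfy $\ell(N')>0$. It contains $Y_0$ and $Z_0$ and is closed under subobjects. It is also closed under extensions, because a nonzero subobject of an extension either lies in the subobject or has nonzero image in the quotient.

Among the crossing pairs with underlying objects in $\cf$, choose $(Y,Z)$ with $\ell(Y)+\ell(Z)$ minimal. The object $M$ of Step 1 is an extension of $Z$ by $Y$ in $\ca$. So $Y',Z',W\in\cf$, and $\ell(W)>0$ gives
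\[
\ell(Y')+\ell(Z')<\ell(M)\le\ell(Y)+\ell(Z).
\]
Thus $\ell(Y')<\ell(Y)$ or $\ell(Z')<\ell(Z)$. One of the pairs $(Y',Z)$ and $(Y,Z')$ contradicts minimality.
\end{proof}

\begin{proposition}\label{prop:cobound}
There is an integer-valued function $\phi$ on the isomorphism classes of indecomposables of $\ct$ such that $\phi(X[1])=\phi(X)$, and $c(X,Y)=\phi(Y)-\phi(X)$ whenever $\Hom(X,Y)\ne0$.
\end{proposition}

\begin{proof}
Call two indecomposables $M,N$ of $\wt\ct$ \emph{adjacent} if $\Hom_{\wt\ct}(M,N[i])$ or $\Hom_{\wt\ct}(N,M[i])$ is nonzero for some $i$. We claim that each component of the resulting graph has diameter at most $2$.

If not, there is a path $P,Y,Z,Q$ such that no vertex is adjacent to both $P$ and $Q$. Let $\cv$ consist of the objects with no summand adjacent to $P$, and let $\cu$ consist of those with no summand adjacent to $Q$. These subcategories are thick by (C1), and each indecomposable lies in one of them. We have $Y\in\cu\setminus\cv$ and $Z\in\cv\setminus\cu$. As $Y$ and $Z$ are adjacent, this contradicts Proposition \ref{prop:cross}.

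By Lemma \ref{lem:c}(1), the level changes by at most $1$ along an edge. So the level is bounded on each component, and $\Z$ acts freely on the set of components through the functors $\langle j\rangle$. Choose one component in each orbit. For each $X$ there is a unique integer $\phi(X)$ such that $(X,\phi(X))$ lies in a chosen component. This vertex is adjacent to $(X[1],\phi(X))$ and to $(Y,\phi(X)+c(X,Y))$, which proves the assertion.
\end{proof}

\subsection{Lifting of equivalences}

\begin{theorem}\label{thm:hered}
For every triangle equivalence $F:\cR(\ca)\to\cR(\cb)$ there is a triangle equivalence $\wt F:\cd^b(\ca)\to\cd^b(\cb)$ with $\pi\wt F\cong F\pi$ as triangle functors. Moreover, $\cR(\ca)\simeq\cR(\cb)$ if and only if $\cd^b(\ca)\simeq\cd^b(\cb)$.
\end{theorem}

\begin{proof}
For indecomposable $X$ put $\wt FX=X^\flat[2\phi(X)]$, and choose an isomorphism $\theta_X:\pi\wt FX\to F\pi X$. Extend $\wt F$ and $\theta$ to all objects by choosing decompositions into indecomposables. Note that $\wt F(X[1])\cong(\wt FX)[1]$.

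Let $X,Y$ be indecomposable with $\Hom(\pi X,\pi Y)\ne0$, and let $j$ be the index of the nonzero summand in \eqref{eq:orbit}. By Proposition \ref{prop:cobound}, $\Hom(\wt FX,(\wt FY)[2j])\ne0$. Hence, for all objects $X$ and $Y$, the bijection
\[
\Hom(\pi X,\pi Y)\longrightarrow\Hom(\pi\wt FX,\pi\wt FY),\qquad f\mapsto\theta_Y^{-1}F(f)\theta_X,
\]
respects the gradings \eqref{eq:orbit}. Its part of degree zero makes $\wt F$ a fully faithful functor and $\theta$ a natural isomorphism. Every indecomposable of $\cd^b(\cb)$ is an even shift of some $\wt FX$, so $\wt F$ is an equivalence.

The isomorphism $F[1]\cong[1]F$ and $\theta$ give a natural isomorphism $\pi\wt F(X[1])\to\pi((\wt FX)[1])$. It has degree zero for indecomposable $X$, because $\wt F(X[1])\cong(\wt FX)[1]$. By naturality it has degree zero for all $X$. It therefore defines an isomorphism $\wt F[1]\cong[1]\wt F$.

Let $X\to Y\to Z\to X[1]$ be a triangle. Its image under $\wt F$ becomes a triangle in $\cR(\cb)$. Complete $\wt FX\to\wt FY$ to a triangle of $\cd^b(\cb)$ with third term $E$. There is a morphism $\psi:\pi E\to\pi\wt FZ$ which, together with the identities of $\wt FX$ and $\wt FY$, is a morphism of triangles. All other maps involved have degree zero, so the component $\psi_0:E\to\wt FZ$ of degree zero makes the same diagram commute. Both rows are exact under $\Hom(T,-)$ for every $T\in\cd^b(\cb)$. By the five lemma $\psi_0$ is invertible. So $\wt F$ is a triangle functor.

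Conversely, if $\cd^b(\ca)\simeq\cd^b(\cb)$, then their dg enhancements are quasi-equivalent by \cite[Theorem A]{CNS22}. So are the dg orbit categories, and hence $\cR(\ca)\simeq\cR(\cb)$.
\end{proof}

\section{The group action attached to an equivalence}\label{sec:action}

In this section and the next, $k$ is perfect, $X$ is as in \S\ref{sub:var}, $B$ is a dg algebra, and
\[
F:\cR(X)\longrightarrow\cR(B)
\]
is a triangle equivalence. Then $\cR(B)$ is Hom-finite, so $H^*(B)$ is finite-dimensional and \eqref{eq:fg} applies. Put $V=H^0(X,\co(1))$, let $S$ be the homogeneous coordinate ring generated by $V$, and put $L_i=F\co(i)$.

For a nonzero homogeneous $s\in S$ of degree $d>0$, let $X_s$ be the affine open set where $s\neq0$. For $M\in\cR(X)$, let $M/s$ be the tensor product of $M$ with the complex $\co(-d)\xrightarrow{s}\co$. There is a triangle $M(-d)\to M\to M/s\to M(-d)[1]$, natural in $M$.

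\subsection{Cohomology sheaves}

Although $F$ is defined only on compact objects, it allows us to attach sheaves on $X$ to all objects of $\hR(B)$. If $H$ is a contravariant cohomological functor on $\cR(X)$, then $\bigoplus_{j\ge0}H(\co(-j))$ is a graded $S$-module. Let $H^\sim$ be the associated quasi-coherent sheaf. For $N\in\hR(B)$ and $e\in\Z/2$ we put
\[
\sh^eN=\Hom(F(-),N[e])^\sim .
\]
The functors $\sh^e$ are homological and preserve coproducts. So they send sequential homotopy colimits to colimits. By (R1) there are natural isomorphisms
\begin{equation}\label{eq:hF}
\sh^e(FM)\cong\ch^eM\qquad(M\in\cR(X),\ e=0,1).
\end{equation}

\begin{lemma}\label{lem:vanish}
If $H^\sim=0$ and $(H\circ[1])^\sim=0$, then $H=0$. In particular, a morphism of $\hR(B)$ is invertible if it induces isomorphisms on $\sh^0$ and $\sh^1$.
\end{lemma}

\begin{proof}
For $0\ne s\in V$, consider the cohomological functor $H_s(M)=\varinjlim_jH(M(-j))$, with transition maps induced by $s$. Its values on $\co(i)$ and $\co(i)[1]$ are spaces of sections over $X_s$ of twists of the two given sheaves. So $H_s=0$.

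Call $M$ \emph{null} if $H(M(j)[e])=0$ for all $j$ and $e$. If $M/s$ is null, then the transition maps for all twists and shifts of $M$ are bijective, so $M$ is null. If $s_0,\dots,s_r$ is a basis of $V$, then $M/s_0/\cdots/s_r=0$. By descending induction every $M$ is null. For the last assertion, apply this to $\Hom(F(-),N)$, where $N$ is the cone of the morphism.
\end{proof}

Let $s\in S$ be nonzero and homogeneous of degree $d>0$, and let $j:U=X_s\to X$ be the inclusion. Define
\[
J_s=\operatorname{hocolim}\big(L_0\xrightarrow{F(s)}L_d\xrightarrow{F(s)}L_{2d}\to\cdots\big)\in\hR(B),
\]
with structure maps $\kappa_l:L_{ld}\to J_s$. Then $\sh^0J_s=j_*\co_U$ and $\sh^1J_s=0$. We call $N\in\hR(B)$ \emph{$U$-local} if $\sh^eN\to j_*j^*\sh^eN$ is an isomorphism for $e=0,1$. If $X_{s'}\subseteq U$, then every $X_{s'}$-local object is $U$-local.

\begin{lemma}\label{lem:local}
If $N$ is $U$-local, then $\sh^0$ induces bijections
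\[
\Hom(L_i,N)\cong\Gamma\big(U,(\sh^0N)(-i)\big),\qquad
\Hom(J_s,N)\cong\Hom_X(j_*\co_U,\sh^0N)=\Gamma(U,\sh^0N).
\]
\end{lemma}

\begin{proof}
Consider the cohomological functor $H(M)=\Hom(F(M/s),N)$. The sheaves $H^\sim$ and $(H\circ[1])^\sim$ lie in a long exact sequence with the maps $s:\sh^eN\to(\sh^eN)(d)$, and these maps are invertible. So $H=0$ by Lemma \ref{lem:vanish}. Therefore $s$ acts bijectively on $\bigoplus_{i\in\Z}\Hom^*(L_{-i},N)$, and this module equals its localization at $s$. This gives the first bijection. It also shows, by the Milnor sequence, that $\kappa_0$ induces a bijection $\Hom(J_s,N)\to\Hom(L_0,N)$. The second bijection follows.
\end{proof}

\subsection{Construction of the action}

The automorphism $t$ acts on $\sh^e(CL_i)$, so we may regard it as a sheaf on $X\times\Gm$. It is coherent by \eqref{eq:fg} and Lemma \ref{lem:finite}. Put
\[
\cl_i=\sh^0(CL_i).
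\]
Each $s\in V$ induces a map $\sh^0CF(s):\cl_i\to\cl_{i+1}$. Together these give $\mu_i:V\otimes\cl_i\to\cl_{i+1}$.

\begin{proposition}\label{prop:action}
For all $i\in\Z$, the sheaf $\sh^1(CL_i)$ is zero, $\cl_i$ is a line bundle on $X\times\Gm$, and $\mu_i$ is surjective. The morphism from $X\times\Gm$ to projective space defined by $\mu_i$ does not depend on $i$, takes values in $X$, and is an action
\[
g:X\times\Gm\longrightarrow X.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:base}, $F$ extends to a triangle equivalence over $\bar k$. Since the $L_i$ are compact, the sheaves $\sh^e(CL_i)$ and the maps $\mu_i$ commute with this base change. All assertions can be checked over $\bar k$, so we assume $k=\bar k$.

Put $\tau_a=F^{-1}\sigma_aF$. These are triangle autoequivalences of $\cR(X)$ with $\tau_a\tau_b\cong\tau_{ab}$. Let $M\in\cR(X)$ satisfy $\ch^1M=0$. We call $M$ \emph{line-like} if $\ch^0M$ is a line bundle, and \emph{point-like} if $\ch^0M\cong\co_x$ for a closed point $x$. We do not claim that such an object is isomorphic to its cohomology.

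\smallskip
Step 1. \emph{The object $\tau_a\co(i)$ is line-like if and only if, near $X\times\{a\}$, the sheaf $\sh^1(CL_i)$ vanishes and $\cl_i$ is a line bundle. In this case $\ch^0(\tau_a\co(i))=\cl_i|_{X\times\{a\}}$.}

By \eqref{eq:sigma} and \eqref{eq:hF} there are natural exact sequences
\[
0\to\sh^e(CL_i)/(t-a)\to\ch^e(\tau_a\co(i))\to\ker\big(t-a\mid\sh^{e+1}(CL_i)\big)\to0 .
\]
They give the ``if'' part. Conversely, let $\tau_a\co(i)$ be line-like. For $e=1$ the sequence shows that $t-a$ is injective on $\cl_i$ and, by Nakayama's lemma, that $\sh^1(CL_i)$ vanishes near $X\times\{a\}$. For $e=0$ it then shows that $\cl_i/(t-a)$ is a line bundle on $X$. Hence $\cl_i$ is a line bundle near $X\times\{a\}$.

\smallskip
Step 2. \emph{Every $\tau_a$ preserves point-like objects.}

Step 1 applies to $a=1$, and $\mu_i$ restricts on $X\times\{1\}$ to the surjection $V\otimes\co(i)\to\co(i+1)$. Since $X$ is proper, there is a cofinite set $\Omega\subseteq k^\times$ such that, for $a\in\Omega$, the objects $\tau_a\co(0),\dots,\tau_a\co(n+1)$ are line-like and $\mu_0,\dots,\mu_n$ are surjective along $X\times\{a\}$.

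Let $a\in\Omega$, let $P$ be point-like with support $x$, and put $Q=\tau_a^{-1}P$. Whenever $\tau_a\co(i)$ is line-like, (R1) gives
\begin{equation}\label{eq:fibre}
\Hom^*(\co(i),Q)=\Hom^*(\tau_a\co(i),P)=\big(\cl_i|_{(x,a)}\big)^*.
\end{equation}
This space is even and one-dimensional, and the identification is compatible with the maps induced by $s\in V$. As $k$ is infinite, we can choose $s\in V$ such that $\cl_i|_{(x,a)}\to\cl_{i+1}|_{(x,a)}$ is nonzero for all $0\le i\le n$. Then $s:Q(-1)\to Q$ is inverted by $\Hom^*(\co(i),-)$ for these $i$. So $\Hom^*(G_X,Q/s)=0$, and $Q/s=0$. Thus $s$ acts invertibly on the coherent sheaf $\ch^*Q$. Its support is then a projective subset of the affine variety $X_s$, hence finite. Now (R1) gives $\Gamma(X,\ch^*Q)=\Hom^*(\co,Q)$, so $Q$ is point-like by \eqref{eq:fibre}.

So $\tau_a^{-1}$ preserves point-like objects for $a\in\Omega$. Since $\Omega\cdot\Omega=k^\times$, the claim follows.

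\smallskip
Step 3. Let $a$ and $i$ be arbitrary. For every closed point $x$, the space $\Hom^*(\tau_a\co(i),\co_x)=\Hom^*(\co(i),\tau_a^{-1}\co_x)$ is even and one-dimensional by Step 2. So $\tau_a\co(i)$ is line-like by (R2). By Step 1, $\sh^1(CL_i)=0$ and $\cl_i$ is a line bundle on all of $X\times\Gm$. Moreover, \eqref{eq:fibre} holds for all $a$, $i$ and $P$.

Let $x'$ be the support of the point-like object $Q=\tau_a^{-1}P$. By (R1), a section $s\in V$ induces the zero map $\Hom(\co(i+1),Q)\to\Hom(\co(i),Q)$ if and only if $s(x')=0$. So by \eqref{eq:fibre}, $\mu_i$ is surjective at $(x,a)$, and the morphism it defines sends $(x,a)$ to $x'$. Since $X\times\Gm$ is reduced, these morphisms all coincide with one morphism $g$ to $X$. We have shown that
\begin{equation}\label{eq:supp}
\Supp\tau_a^{-1}P=\{g(x,a)\}\quad\text{for every point-like $P$ with support $x$}.
\end{equation}
As $\tau_1\cong\mathrm{id}$ and $\tau_a\tau_b\cong\tau_{ab}$, it follows that $g$ is an action.
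\end{proof}

\subsection{Triviality of the action}\label{sub:trivial}

\begin{proposition}\label{prop:trivial}
If $\per B\simeq\cd^b(Y)$ for a smooth projective variety $Y$, then the action $g$ is trivial.
\end{proposition}

\begin{proof}
By \S\ref{sub:var}, $B$ is derived Morita equivalent to $\REnd(G_Y)$. This persists over $\bar k$, so we may assume $k=\bar k$. We identify $\cR(B)$ with $\cR(Y)$, compatibly with $\pi$. For a closed point $y\in Y$ put
\[
M_y=F^{-1}\pi\co_y,\qquad Z_y=\Supp M_y\subseteq X.
\]

The sets $Z_y$ cover the closed points of $X$. Indeed, $F\co_x\ne0$, so $\Hom^*(\co_x,M_y)\ne0$ for some $y$ by (R2) on $Y$, and then $x\in Z_y$ by (R1).

Each $Z_y$ is stable under $g$. Indeed, $\tau_aM_y\cong M_y$ by \eqref{eq:graded}. If $x\in Z_y$, then $\Hom^*(M_y,\tau_a^{-1}\co_x)\cong\Hom^*(M_y,\co_x)\neq0$, so $g(x,a)\in Z_y$ by \eqref{eq:supp} and (R1).

An equivalence commutes with Serre functors, so (R3) gives $M_y\otimes\omega_X[n]\cong M_y[\dim Y]$. Hence $\ch^*M_y\otimes\omega_X\cong\ch^*M_y$. Let $\nu:\mathbb P^1\to X$ have image in $Z_y$. The quotient of $\nu^*\ch^*M_y$ by its torsion is a nonzero vector bundle which is isomorphic to its twist by $\nu^*\omega_X$. So $\deg\nu^*\omega_X=0$. In particular this holds, for every closed point $x$, for the extension $\nu_x:\mathbb P^1\to X$ of the orbit map $a\mapsto g(x,a)$.

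Suppose that $g$ is not trivial. By the Bia{\l}ynicki-Birula decompositions \cite{BB73}, for general $x$ the weights of $\Gm$ on the tangent space at $\nu_x(0)$ are all $\ge0$, and those at $\nu_x(\infty)$ are all $\le0$. At neither point are they all zero, since the fixed locus is smooth with the weight zero part as its tangent space, and is not all of $X$. So the equivariant line bundle $\nu_x^*\omega_X$ has different weights at $0$ and $\infty$. Its degree is the difference of these weights up to sign, and hence is nonzero. This is a contradiction.
\end{proof}

The last paragraph also shows that a variety with numerically trivial canonical bundle has no nontrivial $\Gm$-action.

\section{Equivalences for smooth projective varieties}\label{sec:var}

In \S\S\ref{sub:lift}--\ref{sub:glue} we assume that the action $g$ is trivial.

\subsection{Local lifts}\label{sub:lift}

\begin{proposition}\label{prop:lift}
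There are objects $\wt J_s\in\cd(B)$ and isomorphisms $\pi\wt J_s\cong J_s$ with the following property. If $X_{s'}\subseteq X_s$, then $\Hom(\wt J_s,\wt J_{s'}[m])=0$ for $m\ne0$, and $\pi$ induces a bijection
\[
\Hom(\wt J_s,\wt J_{s'})\cong\Hom(J_s,J_{s'})=\co(X_{s'}).
\]
\end{proposition}

\begin{proof}
Step 1. \emph{Construction of maps $\rho_s:J_s\to CJ_s$.}

The counit $\epsilon$ identifies $\cl_0/(t-1)$ with $\co_X$. Since $X$ is smooth, $\Pic(X\times\Gm)=\Pic X$. So $\cl_0$ is trivial, and it has a generator $\xi$ with $\epsilon(\xi)=1$. As $g$ is the projection, $\mu_i$ induces an isomorphism $\cl_i\otimes\co(1)\cong\cl_{i+1}$. We obtain identifications
\[
\cl_i=\co(i)[t^{\pm1}]\,\xi\qquad(i\ge0),
\]
under which $\sh^0CF(r)$ is multiplication by $r$ for all $r\in V$, and hence for all homogeneous $r\in S$.

Let $j:U=X_s\to X$ be the inclusion. Since $C$ preserves homotopy colimits,
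\[
\sh^0(CJ_s)=j_*\co_U[t^{\pm1}]\,\xi,\qquad\sh^1(CJ_s)=0.
\]
So $CJ_s$ is $U$-local. By Lemma \ref{lem:local} there is a unique $\rho_s:J_s\to CJ_s$ with $\sh^0(\rho_s)(1)=\xi$, and it satisfies $\epsilon\rho_s=1$. By Lemma \ref{lem:vanish}, the morphism $(t^l\rho_s)_l:\bigoplus_lJ_s\to CJ_s$ is invertible.

\smallskip
Step 2. \emph{Each $\rho_s$ is a coaction.}

Write $J=J_s$ and $\rho=\rho_s$. By Step 1 and \eqref{eq:Delta}, each of the two families
\[
C(t^l\rho)\,t^m\rho=t_1^lt_2^m\,C(\rho)\rho,\qquad t_2^m\Delta\,t^l\rho=t_1^lt_2^{l+m}\,\Delta\rho\qquad(l,m\in\Z)
\]
defines an isomorphism $\bigoplus_{l,m}J\to CCJ$. In particular $CCJ$ is $U$-local. By Lemma \ref{lem:local}, $\Hom(J,CCJ)$ is a free module of rank one over $\co(U)[t_1^{\pm1},t_2^{\pm1}]$, and both $C(\rho)\rho$ and $\Delta\rho$ generate it. As $\co(U)$ is a domain,
\[
\Delta\rho=t_1^\alpha t_2^\beta\,C(\rho)\rho\,u
\]
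for some $\alpha,\beta\in\Z$ and some unit $u$ of $\co(U)=\End(J)$. Composing with $\epsilon_{CJ}$ gives $\rho=t^\alpha\rho u$, so $\alpha=0$ and $u=1$. Composing with $C(\epsilon_J)$ then gives $\rho=t^\beta\rho$, so $\beta=0$.

\smallskip
Step 3. Let $X_{s'}\subseteq X_s$. By Lemma \ref{lem:local}, $\Hom(J_s,J_{s'})=\co(X_{s'})$ and $\Hom(J_s,J_{s'}[1])=0$. Let $f:J_s\to J_{s'}$ correspond to the function $r/(s')^l$, with $r\in S$ homogeneous. The same lemma gives $f\kappa_0=\kappa'_lF(r)$, where the $\kappa_l'$ are the structure maps of $J_{s'}$. Applying $\sh^0C$, we see that $\sh^0C(f)$ sends $\xi$ to $(r/(s')^l)\,\xi$. Since $CJ_{s'}$ is $X_s$-local, it follows that $C(f)\rho_s=\rho_{s'}f$.

Let $\wt J_s$ be given by Lemma \ref{lem:descent}. We have just shown that every morphism $J_s\to J_{s'}$ comes from a morphism $\wt J_s\to\wt J_{s'}$. So in \eqref{eq:adj} the summand $\Hom(\wt J_s,\wt J_{s'})$ is the whole space, and $\Hom(\wt J_s,\wt J_{s'}[m])=0$ for even $m\ne0$. For odd $m$ the vanishing follows from \eqref{eq:adj} and $\Hom(J_s,J_{s'}[1])=0$.
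\end{proof}

\subsection{Gluing}\label{sub:glue}

\begin{proposition}\label{prop:glue}
If the action $g$ is trivial, then $\cd^b(X)\simeq\per B$.
\end{proposition}

\begin{proof}
The open sets $X_s\times X_s$ cover $X\times X$. So we can choose homogeneous $s_1,\dots,s_r\in S$ such that any two closed points of $X$ lie in a common $U_i=X_{s_i}$. For $\emptyset\ne I\subseteq\{1,\dots,r\}$, let $U_I$, $J_I$ and $\wt J_I$ be attached to $\prod_{i\in I}s_i$.

\smallskip
Step 1. \emph{The kernel.}

Represent each $\wt J_I$ by a cofibrant dg module. Let $\cx$ be the dg category whose objects are the sets $I$, with $\cx(I,I')=\Hom_B^\bullet(\wt J_I,\wt J_{I'})$ for $I\subseteq I'$ and $\cx(I,I')=0$ otherwise. By Proposition \ref{prop:lift}, the dg functor $\tau_{\le0}\cx\to H^0\cx$ is a quasi-equivalence, where $\tau_{\le 0}$ denotes truncation. Moreover $H^0\cx(I,I')=\co(U_{I'})$ for $I\subseteq I'$, and composition is given by restricting and multiplying functions.

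The $\wt J_I$ form a dg bimodule over $\tau_{\le0}\cx$ and $B$. Restriction along a quasi-equivalence is an equivalence of derived categories \cite{Ke94}. So this bimodule is quasi-isomorphic to a bimodule over $H^0\cx$ and $B$. In other words, we obtain dg $\co(U_I)$-$B$-bimodules $E_I$ and strictly compatible restriction maps $E_I\to E_{I'}$, which induce in $\cd(B)$ the objects $\wt J_I$ and the morphisms of Proposition \ref{prop:lift}.

For $M\in\cR(X)$, the $\co(U_I)$-module $\Hom^*(FM,J_I)$ is finitely generated, and for $I\subseteq I'$ its localization to $U_{I'}$ is $\Hom^*(FM,J_{I'})$. Indeed, this holds for $M=\co(i)$ by Lemma \ref{lem:local}, and it passes to cones and summands. For $G\in\per B$ we have
\begin{equation}\label{eq:HG}
\bigoplus_{m\in\Z}\Hom(G,E_I[m])=\Hom^*(\pi G,J_I)
\end{equation}
by \eqref{eq:adj}. So $\RHom_B(G,E_I)$ has finitely generated total cohomology, and is a perfect complex over the regular ring $\co(U_I)$.

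Let $\ce_I$ be the complex of sheaves on $U_I$ associated with $E_I$. Taking $G=B$, we see that $\ce_I$ is perfect and that $\ce_I|_{U_{I'}}\to\ce_{I'}$ is a quasi-isomorphism. Let $\ce$ be the total complex of the \v Cech complex
\[
\bigoplus_{|I|=1}j_{I*}\ce_I\longrightarrow\bigoplus_{|I|=2}j_{I*}\ce_I\longrightarrow\cdots,
\]
where $j_I:U_I\to X$ is the inclusion. It is a complex of quasi-coherent sheaves with a dg action of $B$. The projection $\ce|_{U_i}\to\ce_{\{i\}}$ is a quasi-isomorphism. Indeed, its kernel has a finite filtration whose quotients are, up to shift, the cones of the maps $j_{I*}\ce_I\to j_{I'*}\ce_{I'}$ over $U_i$, where $i\notin I$ and $I'=I\cup\{i\}$, and these cones are acyclic. So $\ce$ is a perfect complex on $X$.

For $M\in\cd^b(X)$ define the dg $B$-module
\[
\Phi(M)=R\Gamma(X,M\otimes^L\ce).
\]
Its total cohomology is finite-dimensional, so it is perfect by Lemma \ref{lem:perfect}. We obtain a triangle functor $\Phi:\cd^b(X)\to\per B$.

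\smallskip
Step 2. \emph{$\Phi$ is fully faithful.}

If $M$ is supported on a finite set of closed points of $U_i$, then
\begin{equation}\label{eq:Phi}
\Phi(M)\cong\Gamma(U_i,M)\otimes^L_{\co(U_i)}E_{\{i\}},
\end{equation}
naturally in $M$. The map $\co(U_i)\to\REnd_B(E_{\{i\}})$ is a quasi-isomorphism by Proposition \ref{prop:lift}. So $-\otimes^LE_{\{i\}}$ is fully faithful on perfect complexes over $\co(U_i)$. By the choice of the covering, $\Phi$ is therefore bijective on $\Hom(\co_x,\co_{x'}[m])$ for all closed points $x,x'$ and all $m$.

Every cohomological or homological functor of finite type on $\cd^b(X)$ is representable \cite{BV03}. As $H^*(B)$ is finite-dimensional, $\Phi$ has both adjoints. A triangle functor with both adjoints is fully faithful if it is bijective on the graded morphism spaces between the objects of a spanning class \cite[Theorem 2.3]{Br99}. The skyscraper sheaves form a spanning class, so $\Phi$ is fully faithful.

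\smallskip
Step 3. \emph{$\Phi$ is dense.}

Since $\Phi$ is fully faithful and has a left adjoint, it suffices to show that an object $G\in\per B$ is zero if $\RHom(G,\Phi\co_x)=0$ for all closed points $x$. By \eqref{eq:Phi}, all closed fibres of the perfect complex $\RHom_B(G,E_{\{i\}})$ vanish, so this complex is zero. Write $\pi G\cong FM$, and let $d=\deg s_i$. By \eqref{eq:HG} and the compactness of $M$,
\[
0=\Hom^*(FM,J_{\{i\}})=\varinjlim_l\Hom^*(M,\co(ld))=\Hom^*_{\hR(X)}(M,j_{\{i\}*}\co_{U_i}).
\]
For $x\in U_i$, the sheaf $\co_x$ lies in the thick subcategory generated by $j_{\{i\}*}\co_{U_i}$. So $\Hom^*(M,\co_x)=0$ for all $x$. By (R2) we get $M=0$, and hence $G=0$.
\end{proof}

\subsection{The reconstruction theorems}

\begin{theorem}\label{thm:var}
Let $X$ and $Y$ be smooth projective varieties over a perfect field. Then $\cR(X)\simeq\cR(Y)$ if and only if $\cd^b(X)\simeq\cd^b(Y)$.
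\end{theorem}

\begin{proof}
Put $B=\REnd(G_Y)$. An equivalence $\cR(X)\simeq\cR(Y)\simeq\cR(B)$ has trivial action $g$ by Proposition \ref{prop:trivial}. So $\cd^b(X)\simeq\per B\simeq\cd^b(Y)$ by Proposition \ref{prop:glue}. Conversely, if $\cd^b(X)\simeq\per B$, then $B$ is derived Morita equivalent to $\REnd(G_X)$, and so $\cR(X)\simeq\cR(B)\simeq\cR(Y)$.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $X$ be a smooth projective variety over a perfect field. If every $\Gm$-action on $X$ is trivial, then every dg algebra $B$ with $\cR(B)\simeq\cR(X)$ satisfies $\per B\simeq\cd^b(X)$. Otherwise, there is a dg algebra $B$ with $\cR(B)\simeq\cR(X)$ such that $\per B$ is not equivalent to the derived category of any smooth projective variety.
\end{theorem}

\begin{proof}
The first assertion follows from Propositions \ref{prop:action} and \ref{prop:glue}.

Suppose that $\Gm$ acts nontrivially on $X$. Replacing $\co(1)$ by a power, we may assume that it is linearized. Then at least two weights occur in $V$. Cover $X$ by the sets $X_s$, where $s$ runs through a basis of weight vectors of $V$. The \v Cech dg algebra $B_0$ of $\mathcal End(G_X)$ for this covering is a model of $\REnd(G_X)$, and it carries a second grading by weights. Let $B$ be the same algebra with the same differential, where an element of degree $p$ and weight $w$ is given the degree $p+2w$. Then $B$ and $B_0$ agree as $\Z/2$-graded dg algebras. So we have an equivalence $F:\cR(X)\to\cR(B_0)=\cR(B)$.

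Let $e_i\in B$ be the idempotent of the summand $\co(i)$ of $G_X$. Then $L_i=\pi(e_iB)$ for $i=0,1$. If $s\in V$ has weight $w$, then $F(s)$ is left multiplication by an element of degree $2w$. So under \eqref{eq:graded} we have $CF(s)=t^{-w}F(s)$. Since two different weights occur, the action $g$ is not trivial. Now apply Proposition \ref{prop:trivial}.
\end{proof}

\section{Equivalences for finite-dimensional algebras}\label{sec:alg}

For an algebra the generator is already rigid, and Lemma \ref{lem:descent} applies to it without any localization. By an \emph{even regrading} of an algebra $A$ we mean $A$ together with a $\Z$-grading concentrated in even degrees. We regard it as a dg algebra with zero differential.

\begin{theorem}\label{thm:alg}
Let $k$ be algebraically closed, $A$ a finite-dimensional algebra and $B$ a dg algebra.
\begin{enumerate}
\item If $\cR(A)\simeq\cR(B)$, then $B$ is derived Morita equivalent to a dg algebra whose cohomology is an even regrading of $A$.
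\item Let $A$ have global dimension at most $3$. Then $\cR(A)\simeq\cR(B)$ if and only if $B$ is derived Morita equivalent to an even regrading of $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $T\in\cR(B)$ be the image of $\pi A$. It is a compact generator of $\hR(B)$ with $\End(T)=A$ and $\Hom(T,T[1])=0$. Put $P=\Hom(T,CT)$ and $P'=\Hom(T,CT[1])$. These are right $A\otimes\Lambda$-modules, and they are finitely generated over $\Lambda$ by \eqref{eq:fg}.

Suppose that $\sigma_aT\cong T$. Then the long exact sequence of \eqref{eq:sigma} shows that, near $t=a$, the module $P'$ vanishes and $P$ is $\Lambda$-free, and that $P/(t-a)=\Hom(T,\sigma_aT)$. Apply this to $a=1$, and lift the identity of $T$ to $\rho_0\in P$. The map $A\otimes\Lambda\to P$ defined by $\rho_0$ is bijective near $t=1$. So for all but finitely many $a$, the induced morphism $T\to\sigma_aT$ is inverted by $\Hom^*(T,-)$, and hence is an isomorphism. The $a$ with $\sigma_aT\cong T$ therefore form a cofinite subgroup of $k^\times$, which must be $k^\times$. Thus $P'=0$, and $P$ is a vector bundle on $\Gm$ with fibres $\Hom(T,\sigma_aT)$.

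The pairs $(a,\varphi)$ with $\varphi:T\to\sigma_aT$ invertible form an open subvariety $\Gamma$ of this vector bundle. It is a group with product
\[
(a,\varphi)(b,\psi)=\big(ab,\ \Delta^{-1}\sigma_a(\psi)\varphi\big),
\]
where $\Delta$ stands for the isomorphism $\sigma_{ab}T\cong\sigma_a\sigma_bT$. The product is a morphism of varieties, because it is induced on fibres by the map
\[
P\otimes_kP\longrightarrow\Hom(T,CCT)\cong P\otimes_\Lambda k[t_1^{\pm1},t_2^{\pm1}],\qquad\varphi\otimes\psi\mapsto C(\psi)\varphi.
\]
Here the isomorphism comes from \eqref{eq:Delta}, with $t$ acting as $t_1t_2$. The inverse is a morphism too, since $(\gamma,\gamma')\mapsto(\gamma,\gamma\gamma')$ is an isomorphism on each fibre over the smooth variety $\Gamma$. So $\Gamma$ is a smooth connected linear algebraic group, an extension of $\Gm$ by the smooth connected group $A^\times$.

A maximal torus of $\Gamma$ maps onto $\Gm$, and its scheme-theoretic intersection with the normal subgroup $A^\times$ is a torus \cite[Corollary A.2.7]{CGP15}. A surjection of tori whose kernel is a torus splits. Hence $\Gamma\to\Gm$ has a section which is a homomorphism. This section is an element $\rho\in P$. It generates every fibre of $P$ freely over $A$, so $(t^l\rho)_l$ is invertible. It satisfies $\epsilon\rho=1$. Finally $\Delta\rho=C(\rho)\rho$, since this equality holds at every closed point of $\Gm\times\Gm$. So $\rho$ is a coaction.

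By Lemma \ref{lem:descent}, $T\cong\pi\wt T$ for some $\wt T\in\cd(B)$. By \eqref{eq:adj}, $\wt T$ is a compact generator of $\cd(B)$, and the cohomology of $\REnd(\wt T)$ is an even regrading $A'$ of $A$. By \cite{Ke94}, $B$ is derived Morita equivalent to $\REnd(\wt T)$.

(2) An even regrading of $A$ has the same root category as $A$, which gives one direction. For the other we use Kadeishvili's criterion \cite{RW11}: a dg algebra with cohomology $A'$ is formal if the graded Hochschild cohomology groups $HH^{p,2-p}(A')$ vanish for all $p\ge3$. For $p=3$ the internal degree is odd, so the group is zero. For $p\ge4$ it is zero because the projective dimension of $A$ as a bimodule equals its global dimension \cite{Ha89}. So $\REnd(\wt T)$ is quasi-isomorphic to $A'$.
\end{proof}

\appendix

\section{}

Here $X$, $S$ and $\Lambda$ are as above. We use that $G_X\boxtimes G_X$ generates $\cd^b(X\times X)$ as a thick subcategory \cite{BV03}. For $K\in\cd^b(X\times X)$, let $\Phi_K$ be the functor with kernel $K$. It acts on both $\cd^b(X)$ and $\cR(X)$.

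\begin{lemma}\label{lem:finite}
Let $H$ be a contravariant cohomological functor from $\cR(X)$ to finitely generated $\Lambda$-modules. Then $\bigoplus_{j\ge0}H(\co(-j))$ is a finitely generated $S\otimes\Lambda$-module.
\end{lemma}

\begin{proof}
The assignment $K\mapsto W(K)=\bigoplus_{j\ge0}H(\Phi_K\co(-j))$ is a cohomological functor from $\cd^b(X\times X)$ to $S\otimes\Lambda$-modules. This ring is noetherian, so the $K$ for which all $W(K[m])$ are finitely generated form a thick subcategory. For $K=G_X\boxtimes G_X$ we have $\Phi_K\co(-j)=R\Gamma(X,G_X(-j))\otimes_kG_X$. By Serre duality,
\[
W(K[m])\cong\bigoplus_{p=0}^nH(G_X[m-p])\otimes_k\bigoplus_{j\ge0}H^{n-p}\big(X,G_X^\vee\otimes\omega_X(j)\big),
\]
and this is finitely generated. So the subcategory contains the structure sheaf of the diagonal, as required.
\end{proof}

\begin{lemma}\label{lem:perfect}
If $\cR(B)\simeq\cR(X)$, then every dg $B$-module $N$ with finite-dimensional total cohomology is perfect.
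\end{lemma}

\begin{proof}
The diagonal is obtained from $G_X\boxtimes G_X$ by finitely many cones, together with sums, shifts and summands. Applying the corresponding functors, we see that every object of $\cR(X)$ is obtained from $G_X$ with the same number of cones. So $\cR(B)$ has a strong generator. It is also idempotent complete.

By \cite[Theorem 4.16]{Ro08}, every locally finitely presented cohomological functor on such a category is representable. Here $H$ is locally finitely generated if for each object $M$ some map from a representable functor to $H$ is surjective on all shifts of $M$. It is locally finitely presented if, in addition, the kernel of every map from a representable functor to $H$ is locally finitely generated. In a Hom-finite $2$-periodic category both conditions hold whenever $H$ has finite-dimensional values.

This applies to $\Hom(-,\pi N)$. We obtain $N'\in\cR(B)$ and a morphism $N'\to\pi N$ which is inverted by $\Hom^*(\pi B,-)$, and hence is invertible. So $\pi N$ is compact, and so is $N$.
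\end{proof}

\begin{lemma}\label{lem:base}
Let $k$ be perfect, and let $B$ and $B'$ be dg algebras. Every triangle equivalence $\cR(B')\to\cR(B)$ extends to a triangle equivalence $\cR(B'\otimes\bar k)\to\cR(B\otimes\bar k)$, compatibly with extension of scalars.
\end{lemma}

\begin{proof}
It suffices to describe the triangulated category $\cR(B\otimes\bar k)$ in terms of the triangulated category $\cR(B)$.

Let $K/k$ be a finite extension inside $\bar k$. Morphism spaces in $\cR(B\otimes K)$ commute with the extension of scalars to $\bar k$, as one checks on the generator. Hence cones and idempotents are defined over finite extensions. So every triangle of $\cR(B\otimes\bar k)$ is isomorphic to $\delta\otimes_K\bar k$ for some $K$ and some triangle $\delta$ of $\cR(B\otimes K)$. By restriction of scalars, $\delta$ is a triangle of $\cR(B)$. Since $K/k$ is separable, $K$ is a direct factor of $K\otimes_kK$. Therefore $\delta\otimes_K\bar k$ is a direct summand of $\delta\otimes_k\bar k$. Conversely, a direct summand of a triangle is a triangle.

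Thus $\cR(B\otimes\bar k)$ is obtained from $\cR(B)$ by tensoring the morphism spaces with $\bar k$ and splitting idempotents. Its triangles are exactly the direct summands of the images of triangles of $\cR(B)$. This description is preserved by triangle equivalences.
\end{proof}

\end{document}
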